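\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\SB}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rH}{\widetilde H}
\newcommand{\lie}{\mathfrak g}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

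\title{The homology of the Quillen posets of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime dividing $q+1$. For all $q\geq 3$ and all $n$, we prove that the Quillen poset $\A_p(\GU_n(q))$ is Cohen--Macaulay over $\QQ$, and we compute all rational Betti numbers of $\A_p(\PSU_n(q))$ when $p\nmid n$. For $n\geq 5$, we determine exactly which almost simple groups with socle $\PSU_n(q)$ have the Quillen dimension property, the prime $2$ included. Finally, we show that Quillen's conjecture cannot be sharpened to a statement about Euler characteristics: for every prime $p$ there is a solvable group $G$ with $O_p(G)=1$ and $\widetilde\chi(\A_p(G))=0$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $\A_p(G)$ be the poset of non-trivial elementary abelian $p$-subgroups of $G$. By the work of Brown \cite{Brown} and Quillen \cite{Quillen}, its reduced Euler characteristic is divisible by $|G|_p$, and it is contractible if $O_p(G)\neq 1$. Quillen conjectured the converse of the last statement. Most later work concerns the stronger assertion
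\begin{equation}\tag{H}
O_p(G)=1\ \Longrightarrow\ \rH_*(\A_p(G);\QQ)\neq 0 .
\end{equation}
The poset has dimension $m_p(G)-1$, where $m_p(G)$ is the $p$-rank. One says that $G$ has the \emph{Quillen dimension property}, or $\QD_p$, if its reduced rational homology is non-zero in that degree.

Aschbacher and Smith \cite{AS}, and Piterman and Smith \cite{PS} for $p=3,5$, reduced (H) at odd primes to $\QD_p$ for the $p$-extensions of $\PSU_n(q)$ with $p\mid q+1$. This property is the main theorem of D\'iaz Ramos \cite{DR}, where $p$ is odd and the pairs $(p,q)=(3,2),(3,8)$ are partly or wholly excluded. A recent preprint of OpenAI \cite{OAI} gives another proof of the required unitary cases and, building on \cite{Pit26b}, proves (H) for all primes.

These works show that certain homology groups are non-zero. They do not determine the homology of the unitary posets, they do not say exactly when $\QD_p$ holds, and they do not decide whether (H) can be read off from the Euler characteristic. We take up these three questions in turn.

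Let $V$ be an $n$-dimensional unitary space over $\FF_{q^2}$. Write $\SB(V)$ for the poset of its proper non-zero non-degenerate subspaces, and $\D(V)$ for the poset of its orthogonal decompositions with at least two summands. Define numbers $\beta_n(q)$ by
\begin{equation}\label{eq:beta}
\sum_{n\geq 1}\frac{\beta_n(q)}{|\GU_n(q)|}\,x^n=-\log\sum_{n\geq 0}\frac{(-x)^n}{|\GU_n(q)|}.
\end{equation}

\begin{introtheorem}\label{thm:A}
Let $q\geq 3$ be a prime power, $p$ a prime dividing $q+1$, and $n\geq 2$.
\begin{enumerate}
\item[(a)] The posets $\SB(V)$, $\D(V)$ and $\A_p(\GU_n(q))$ are Cohen--Macaulay over $\QQ$.
\item[(b)] If $p\nmid n$ and $\PSU_n(q)\leq G\leq \PGU_n(q)$, then
\[
\dim\rH_i(\A_p(G);\QQ)=\begin{cases}\beta_n(q)&\text{if }i=n-2,\\ 0&\text{otherwise.}\end{cases}
\]
If $p\mid n$ and $n\geq 5$, then $\rH_{n-2}(\A_p(\PGU_n(q));\QQ)$ still has dimension $\beta_n(q)$.
\item[(c)] With $\eta=1-2/(q^2-q)$, we have
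\[
\eta^{\,n-1}\leq \frac{n(q+1)^n}{|\GU_n(q)|}\,\beta_n(q)\leq \eta^{\,n/2}.
\]
\end{enumerate}
\end{introtheorem}

Part (a) is a rational unitary counterpart of Quillen's theorem for $\GL_n(q)$ with $p\mid q-1$ \cite[Theorem 12.4]{Quillen}; see \cite{PSW} for split Levi subgroups in other types. It was known only for $q$ large compared with $n$. Devillers, Gramlich and M\"uhlherr \cite{DGM} obtained a homotopical version for $q$ exponentially large in $n$, and Piterman and Welker \cite{PW} obtained the rational version for $n\leq q$. The hypothesis $q\geq 3$ cannot be dropped, since $\D(V)$ is disconnected for $n=3$ and $q=2$.

\begin{introtheorem}\label{thm:B}
Let $p$ be any prime dividing $q+1$, let $n\geq 5$, and let $\PSU_n(q)\leq G\leq\Aut(\PSU_n(q))$. Then $G$ fails $\QD_p$ if and only if
\begin{enumerate}
\item[(i)] $(p,q)=(3,2)$, or
\item[(ii)] $(p,q)$ is $(3,8)$ or $(2,3)$, and $G$ has an element of order $p$ outside $\PGU_n(q)$.
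\end{enumerate}
\end{introtheorem}

For odd $p$, the positive half of Theorem \ref{thm:B} is the statement of \cite[Theorem B]{DR}; our proof does not use that paper (see Remark \ref{rmk:DR}). The case $p=2$ and the converse are the new parts. For $p=2$ and characteristic at least $5$, related cycles are constructed in \cite{OAI}, but no dimension property is asserted there. The dimensions $n\leq 4$ are treated in \cite{AS} for odd $p$, and $n\leq 3$ in \cite{Pit24} for $p=2$.

The natural strengthening of (H) is that $O_p(G)=1$ implies $\widetilde\chi(\A_p(G))\neq 0$. This holds for $p$-solvable groups with abelian Sylow $p$-subgroups, by Hawkes and Isaacs \cite{HI}, and for almost simple groups when $p\geq 7$, by Piterman \cite{Pit26a}. We show that it is false in general. We know of no earlier counterexample.

\begin{introtheorem}\label{thm:C}
For every prime $p$ there is a finite group $G=K\rtimes P$, with $K$ an abelian $p'$-group and $P$ a $p$-group, such that $O_p(G)=1$ and $\widetilde\chi(\A_p(G))=0$. For $p=2$ there is one of order $2^5\cdot 3^3\cdot 7^2$.
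\end{introtheorem}

Some questions are left open. We say nothing about torsion in Theorem \ref{thm:A}, or about the lower Betti numbers when $p\mid n$, and we do not treat $\QD_2$ for $n=4$. We also do not know whether the reduced Lefschetz module of $\A_p(G)$ can vanish when $O_p(G)=1$.

\textbf{Preview of the proofs:} The homology of $\SB(V)$ is governed by $n-1$ averaging operators on the functions on ordered frames. Only consecutive operators fail to commute, and the cosine of the angle between them is at most $1/(q-1)$. For $q\geq 3$ this is at most the value $1/2$ that occurs in the root system $A_{n-1}$, which suffices for all $n$ at once. The use of such angles goes back to Garland \cite{Garland}, Dymara and Januszkiewicz \cite{DJ}, and Kassabov \cite{Kassabov}. A general criterion of this type is due to Grinbaum-Reizis and Oppenheim \cite{GRO}; we give a short direct argument in the case we need. Outer automorphisms are then handled by comparing Betti numbers. For graph automorphisms we use an estimate whose method comes from \cite{OAI}.

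\textbf{Outline of the paper:} Sections \ref{sec:groups} and \ref{sec:top} collect what we need from group theory and topology. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Group theoretical preliminaries}\label{sec:groups}

\subsection{Unitary spaces and unitary groups.}
Until Section \ref{sec:C}, $p$ divides $q+1$. We also use \emph{quadratic spaces}, meaning spaces over $\FF_q$, $q$ odd, with a non-degenerate symmetric bilinear form. Lines, planes and other subspaces are non-degenerate unless we say otherwise. A \emph{frame} is an orthogonal decomposition into lines. Recall that
\[
|\GU_n(q)|=q^{n(n-1)/2}\prod_{i=1}^n\big(q^i-(-1)^i\big),
\]
and that $\GU_n(q)$ is transitive on the subspaces of a given dimension and on the ordered frames. There are $|\GU_n(q)|/(q+1)^n$ ordered frames. A unitary plane has $q^2-q$ ordered frames, and a quadratic plane has $q-1$ or $q+1$.

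We identify the centre $Z$ of $\GU_n(q)$ with the group of $(q+1)$-th roots of unity in $\FF_{q^2}$, and write $\mu_p$ for its subgroup of order $p$. The groups between $\PSU_n(q)$ and $\PGU_n(q)$ are
\[
N=\{g\in\GU_n(q)\mid \det g\in\Delta\}/Z,\qquad\text{where } Z^n\leq\Delta\leq Z .
\]

\subsection{Elementary abelian subgroups.}\label{sub:elem}
For an orthogonal decomposition $\pi$ of $V$, let $\widetilde D_\pi\leq\GU_n(q)$ consist of the maps that act on each summand as a scalar from $\mu_p$. Its image $D_\pi$ in $\PGU_n(q)$ has rank $|\pi|-1$. Call a subgroup $E\leq\PGU_n(q)$ \emph{toral} if it is the image of an elementary abelian $p$-subgroup of $\GU_n(q)$. The common eigenspaces of such a lift form an orthogonal decomposition $\pi(E)$, which depends only on $E$, and $E\leq D_{\pi(E)}$.

For any elementary abelian $p$-subgroup $E$ of $\PGU_n(q)$, commutators of lifts define an alternating form $E\times E\to\mu_p$. It vanishes if $E$ is toral.

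\begin{lem}\label{lem:rank}
Let $E\leq\PGU_n(q)$ be an elementary abelian $p$-subgroup that is not toral. Then $p\mid n$. If $n\geq 5$, then $E$ has rank at most $n-3$, except that the rank may be $n-2$ when $p=2$ and $n\in\{6,8\}$. If $n=8$ and $E$ has rank $6$, then its commutator form is non-degenerate.
\end{lem}

\begin{proof}
Let the form have rank $2k$ and radical $R$, and suppose first that $k\geq 1$. Over an algebraic closure, $V$ is the sum of the common eigenspaces of the lifts of $R$. Each eigenspace is a projective representation of a complement of $R$ with non-degenerate commutator form, so its dimension is divisible by $p^k$. Hence $n=p^km$, the rank of $R$ is at most $m-1$, and the rank of $E$ is at most $2k+m-1$. This is at most $n-3$ exactly when $m(p^k-1)\geq 2k+2$. For $n\geq 5$ the inequality fails only for $p=2$ and $(k,m)=(1,3),(3,1)$, and then $2k+m-1=n-2$.

If $k=0$, the $p$-th power of a lift defines a homomorphism $E\to Z/Z^p$. Its kernel $E_0$ is toral, and hence has index $p$. Take a lift $e$ with $e^p=\lambda\notin Z^p$. On each summand $W$ of $\pi(E_0)$ we have $\det(e|_W)^p=\lambda^{\dim W}$, so $p\mid\dim W$. Thus $p\mid n$ and $E$ has rank at most $n/p$.
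\end{proof}

For a frame $F=\{\ell_1,\dots,\ell_n\}$ put $E_F=D_F\cap N$. If $\mu_p\leq\Delta$, then $E_F=D_F$ has rank $n-1$. Otherwise $p\mid n$, and $E_F$ is the image of the elements of $\widetilde D_F$ of determinant $1$, so it has rank $n-2$. Every toral subgroup of $N$ lies in some $E_F$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:rank}
m_p(N)=m_p(E_F)\qquad\text{if $n\geq 5$ or $p\nmid n$.}
\end{equation}
Let $H_{ij}\leq E_F$ consist of the elements that are scalar on $\ell_i+\ell_j$. It is the kernel of $\varepsilon_i-\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_n$ are the coordinate characters. The only combinations of the $\varepsilon_i$ that can vanish on the preimage of $E_F$ in $\widetilde D_F$ are the multiples of $\varepsilon_1+\dots+\varepsilon_n$. So for $n\geq 5$ the $H_{ij}$ are pairwise distinct hyperplanes of $E_F$.

\subsection{Automorphisms.}
For $n\geq 4$, the group $\Aut(\PSU_n(q))$ is the extension of $\PGU_n(q)$ by the cyclic group $\Aut(\FF_{q^2})$ acting on coordinates \cite[Theorem 2.5.12]{GLS}. Let $\PSU_n(q)\leq G\leq\Aut(\PSU_n(q))$ and $N=G\cap\PGU_n(q)$. Then $N$ is normal in $\Aut(\PSU_n(q))$ and $G/N$ is cyclic, so $m_p(G)\leq m_p(N)+1$.

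\begin{lem}\label{lem:aut}
Suppose that $t\in G\setminus N$ has order $p$.
\begin{enumerate}
\item[(a)] If $p$ is odd, then $q=q_0^p$ with $p\mid q_0+1$. The group $\langle t\rangle$ is $\PGU_n(q)$-conjugate to $\langle\Phi\rangle$, where $\Phi$ raises coordinates to the power $q_0^2$, and the centralizer of $\Phi$ in $\PGU_n(q)$ is $\PGU_n(q_0)$.
\item[(b)] If $p=2$, then for each frame $F$ the coset $Nt$ has exactly $(q+1)^{n-2}|\Delta|$ elements that fix every line of $F$. Each such element $t'$ is an involution, and the $t'$-invariant subspaces of $V$ are those defined over a quadratic space $V_{t'}$ with $V=V_{t'}\otimes_{\FF_q}\FF_{q^2}$.
\end{enumerate}
In both cases some element of order $p$ in $G\setminus N$ fixes every line of a frame $F$, and it centralizes $E_F$.
\end{lem}

\begin{proof}
Part (a) is \cite[Proposition 4.9.1]{GLS} together with Fermat's little theorem. For (b), let $\gamma$ raise the coordinates in an orthonormal basis adapted to $F$ to the power $q$. The elements of $Nt$ are induced by the maps $g\gamma$ with $g\in\GU_n(q)$ and $\det g$ in a fixed coset of $\Delta$. Such a map fixes every line of $F$ exactly when $g$ is diagonal. There are $(q+1)^{n-1}|\Delta|$ such $g$, to be counted modulo $Z$. Each satisfies $(g\gamma)^2=1$, and we take for $V_{t'}$ the set of fixed vectors of $g\gamma$. The last assertion holds because $\Phi$ and $\gamma$ fix $\mu_p$ in the respective cases.
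\end{proof}

\section{Topological preliminaries}\label{sec:top}

Homology is reduced and has rational coefficients, and the empty poset has homology $\QQ$ in degree $-1$. A finite pure poset is \emph{Cohen--Macaulay over $\QQ$} if, after a least and a greatest element are adjoined, every open interval has homology only in its top degree. We use freely that comparable poset maps are homotopic, and that the top homology of a complex contains the top homology of any subcomplex of the same dimension.

\subsection{Normal subgroups.}
The next two facts are standard; see \cite[Lemma 0.11]{AS}, \cite{SW} and \cite[Section 3]{Pit24}.

\begin{lem}\label{lem:normal}
Let $N$ be a normal subgroup of a finite group $G$.
\begin{enumerate}
\item[(a)] If $p\nmid|N|$, then $\rH_i(\A_p(G/N))$ is a quotient of $\rH_i(\A_p(G))$.
\item[(b)] If $G/N$ is cyclic and $r=m_p(N)$, then
\[
\rH_r(\A_p(G))\cong\ker\Big(\bigoplus_B\rH_{r-1}(\A_p(C_N(B)))\longrightarrow\rH_{r-1}(\A_p(N))\Big),
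\]
where $B$ runs over the subgroups of order $p$ not contained in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Sylow's theorem, each chain of $\A_p(G/N)$ lifts to exactly one $N$-orbit of chains, and taking coinvariants is exact over $\QQ$.

(b) The members of $\A_p(G)$ that meet $N$ non-trivially retract onto $\A_p(N)$ by $E\mapsto E\cap N$. The other members are the subgroups $B$, and the same map identifies the link of $B$ with $\A_p(C_N(B))$ up to homotopy. Now use the exact sequence of the pair and $\rH_r(\A_p(N))=0$.
\end{proof}

\subsection{Subspaces and decompositions.}
Let $W$ be a unitary or quadratic space of dimension $m\geq 1$. We define $\SB(W)$ and $\D(W)$ as in the introduction, with finer decompositions larger. Both posets have dimension $m-2$. Put
\[
u(W)=\dim\rH_{m-2}(\SB(W)),\qquad g(W)=\dim\rH_{m-2}(\D(W)),
\]
and $u(0)=1$, $g(0)=0$. The following is \cite[Corollary 2.7]{PW}, together with the top-degree part of the wedge decomposition in \cite[Proposition 2.6]{PW}.

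\begin{prop}[Piterman--Welker]\label{prop:PW}
The poset $\SB(W)$ is Cohen--Macaulay over $\QQ$ if and only if $\D(W)$ is. In all cases
\begin{equation}\label{eq:exp}
u(W)=\sum_{\pi}\ \prod_{W'\in\pi}g(W'),
\end{equation}
where $\pi$ runs over all orthogonal decompositions of $W$, including $\{W\}$.
\end{prop}

Let $V_0$ be $V$ itself, or the unitary space fixed by $\Phi$, or a quadratic space $V_{t'}$ as in Lemma \ref{lem:aut}. Let $\T(V_0)$ be the poset of non-trivial subgroups of the groups $D_F$, with $F$ defined over $V_0$. It has dimension $n-2$. The order-preserving maps $E\mapsto\pi(E)$ and $\pi\mapsto D_\pi$ satisfy $\pi(D_\pi)=\pi$ and $E\leq D_{\pi(E)}$. Hence, as in \cite[Section 4]{AS},
\begin{equation}\label{eq:toral}
\T(V_0)\simeq\D(V_0).
\end{equation}

\subsection{Chains of projections.}
\begin{lem}\label{lem:proj}
Let $P_1,\dots,P_m$ be orthogonal projections of a finite-dimensional Euclidean space. Assume that $P_j$ and $P_k$ commute for $|j-k|>1$, and that every singular value of $P_jP_{j+1}$ other than $1$ is at most $1/2$.
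\begin{enumerate}
\item[(a)] The projections $1-P_j$ satisfy the same assumptions.
\item[(b)] If $0\neq x\in\sum_j\im P_j$ and $P_jx=0$ for all $j<m$, then $\|P_mx\|^2>\frac12\|x\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Jordan's classical lemma on two projections, the space is an orthogonal sum of subspaces of dimension $1$ or $2$ that are invariant under $P_j$ and $P_{j+1}$. On the first kind the two projections commute. On the second kind they project onto two lines, and the cosine of the angle between these is a singular value in $(0,1)$, hence at most $1/2$. Passing to orthogonal complements preserves this angle, which gives (a). Moreover, for every vector $y$,
\[
\langle P_jy,P_{j+1}y\rangle\geq-\tfrac12\|P_jy\|\,\|P_{j+1}y\| ,
\]
first on each summand and then in general by the Cauchy--Schwarz inequality. For $|j-k|>1$ we have $\langle P_jy,P_ky\rangle\geq 0$, since $P_jP_k$ is a projection.

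The operator $S=\sum_jP_j$ has image $\sum_j\im P_j$, so $x=Sy$ for some $y$. With $a_j=\|P_jy\|$, we obtain
\[
\|x\|^2\geq\sum_{j=1}^ma_j^2-\sum_{j=1}^{m-1}a_ja_{j+1}
=\frac12\Big(a_1^2+\sum_{j=1}^{m-1}(a_{j+1}-a_j)^2+a_m^2\Big)\geq\frac{m+1}{2m}\,a_m^2 .
\]
On the other hand, $\|x\|^2=\langle Sx,y\rangle=\langle P_mx,P_my\rangle\leq\|P_mx\|\,a_m$. Together these give $\|P_mx\|^2\geq\frac{m+1}{2m}\|x\|^2$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Throughout this section $q\geq 3$. Give the space of real functions on the ordered frames $(\ell_1,\dots,\ell_n)$ of $V$ its standard inner product. A \emph{$j$-panel} is the set of ordered frames obtained from a given one by replacing $(\ell_j,\ell_{j+1})$ with any ordered frame of $\ell_j+\ell_{j+1}$. For $1\leq j\leq n-1$, let $P_j$ be the orthogonal projection that averages over $j$-panels. For $0\leq i\leq n$, let $B_i$ be the orthogonal projection onto the functions that depend only on $\ell_1,\dots,\ell_i$. It commutes with $P_j$ for $j<i$.

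\begin{lem}\label{lem:angle}
The projections $P_1,\dots,P_{n-1}$ satisfy the assumptions of Lemma \ref{lem:proj}, and $\im B_i=\bigcap_{j>i}\im P_j$.
\end{lem}

\begin{proof}
If $|j-k|>1$, then $P_j$ and $P_k$ vary disjoint pairs of lines independently, so they commute. To study $P_jP_{j+1}$ we fix all lines other than $\ell_j,\ell_{j+1},\ell_{j+2}$, and so we may take $n=3$ and $j=1$. Then $\im P_1$ consists of the functions of $\ell_3$, and $\im P_2$ of the functions of $\ell_1$. The non-zero singular values of $P_1P_2$ are therefore those of $M/(q^2-q)$, where $M$ is the adjacency matrix of the orthogonality graph on the lines of $V$.

Now $M$ is a submatrix of the orthogonality matrix $M_0$ on all points, isotropic or not, of the projective plane over $\FF_{q^2}$. We have $M_0^2=q^2I+J$, with $J$ the all-ones matrix. So the second singular value of $M_0$ is $q$, and that of $M$ is at most $q$. Thus all singular values of $P_1P_2$ after the first, which is $1$, are at most $1/(q-1)\leq 1/2$. In particular the orthogonality graph is connected for $n=3$.

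For the last assertion it suffices to show, in each dimension, that a function which is constant on all panels is constant. This is clear in dimension at most $2$. In higher dimension, by induction, the function depends only on $\ell_1$. Exchanging $\ell_1$ and $\ell_2$ shows that it takes equal values on orthogonal lines. Any two lines lie in a non-degenerate $3$-dimensional subspace, where the orthogonality graph is connected. So the function is constant.
\end{proof}

\begin{thm}\label{thm:S}
The homology of $\SB(V)$ is concentrated in degree $n-2$.
\end{thm}

\begin{proof}
We use real coefficients and induction on $n$. Filter $\SB(V)$ by the dimension of the subspaces. By induction, the relative homology of the $i$-th step is concentrated in degree $i-1$, where it equals
\[
X_i=\bigoplus_{\dim W=i}\rH_{i-2}(\SB(W)).
\]
As for cellular homology, $\rH_{i-1}(\SB(V))$ is the homology at $X_i$ of a complex
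\[
X_{n-1}\to\dots\to X_1\to X_0=\mathbb R .
\]
Flags $W_1<\dots<W_i$ with $\dim W_j=j$ correspond to tuples $(\ell_1,\dots,\ell_i)$ of orthogonal lines, via $W_j=\ell_1+\dots+\ell_j$. Under this correspondence
\[
X_i=\im B_i\cap\ker P_1\cap\dots\cap\ker P_{i-1}.
\]
The differential $X_i\to X_{i-1}$ sums over $\ell_i$, up to sign, so it is a non-zero multiple of $B_{i-1}$.

The complex is exact at $X_0$. Let $1\leq i\leq n-2$, and suppose that it is not exact at $X_i$. Then there is $0\neq x\in X_i$ with $B_{i-1}x=0$ and $x\perp B_i(X_{i+1})$.

If $y$ is killed by $P_1,\dots,P_i$, then $B_{i+1}y\in X_{i+1}$, and so
\[
\langle x,y\rangle=\langle x,B_iy\rangle=\langle x,B_iB_{i+1}y\rangle=0 .
\]
Hence $x\in\sum_{j\leq i}\im P_j$. Lemma \ref{lem:proj}, applied to $P_1,\dots,P_i$, gives $\|P_ix\|^2>\frac12\|x\|^2$.

Next, $(1-P_j)x=0$ for $j>i$. Also $x$ is orthogonal to $\im B_{i-1}=\bigcap_{j\geq i}\ker(1-P_j)$, so $x\in\sum_{j\geq i}\im(1-P_j)$. Lemma \ref{lem:proj}, applied to $1-P_{n-1},\dots,1-P_i$, gives $\|(1-P_i)x\|^2>\frac12\|x\|^2$. The two inequalities contradict $\|P_ix\|^2+\|(1-P_i)x\|^2=\|x\|^2$.
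\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(a) Every open interval of $\SB(V)\cup\{0,V\}$ is isomorphic to some $\SB(W)$. So $\SB(V)$ is Cohen--Macaulay over $\QQ$ by Theorem \ref{thm:S}, and $\D(V)$ is too by Proposition \ref{prop:PW}.

In $\A_p(\GU_n(q))$ all maximal elements have rank $n$, and the intervals below a subgroup are spherical buildings. Let $E$ be an elementary abelian $p$-subgroup, possibly trivial, with eigenspace decomposition $\pi$. If $E\neq\widetilde D_\pi$, the interval above $E$ is contractible via $E'\leq E'\widetilde D_\pi\geq\widetilde D_\pi$. If $E=\widetilde D_\pi$, then, as in \eqref{eq:toral}, that interval is homotopy equivalent to the poset of proper refinements of $\pi$. The latter has the same dimension $n-|\pi|-1$, and it has homology only in that degree.

(b) Write $u_n$ and $g_n$ for $u(V)$ and $g(V)$. The proof of Theorem \ref{thm:S} gives an exact sequence $0\to\rH_{n-2}(\SB(V))\to X_{n-1}\to\dots\to X_0\to 0$. There are $|\GU_n(q)|/(|\GU_i(q)|\,|\GU_{n-i}(q)|)$ subspaces of dimension $i$. Counting dimensions and using \eqref{eq:exp}, we get
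\[
\Big(\sum_{n\geq 0}\frac{(-x)^n}{|\GU_n(q)|}\Big)^{-1}=\sum_{n\geq 0}\frac{u_nx^n}{|\GU_n(q)|}=\exp\sum_{n\geq 1}\frac{g_nx^n}{|\GU_n(q)|}.
\]
Hence $g_n=\beta_n(q)$. If $p\nmid n$, then $\A_p(G)=\T(V)$ by Section \ref{sub:elem}, and we conclude by \eqref{eq:toral} and (a). If $p\mid n$ and $n\geq 5$, then $\A_p(\PGU_n(q))$ and $\T(V)$ have the same top-dimensional simplices by Lemma \ref{lem:rank}, and so the same top homology.

(c) Put $c_n=(q+1)^n/|\GU_n(q)|$, so that $c_0=c_1=1$ and $c_2=1/(q^2-q)$. For $n\geq 1$,
\[
\frac{c_n^2}{c_{n-1}c_{n+1}}=q\cdot\frac{q^{n+1}-(-1)^{n+1}}{q^n-(-1)^n}\geq q(q-1)\geq 6 .
\]
By a theorem of Hutchinson \cite{Hut}, a power series with positive coefficients for which all these ratios are at least $4$ is an entire function with only real negative zeros. Ours has order zero, so $\sum_nc_nx^n=\prod_j(1+\lambda_jx)$ with all $\lambda_j>0$. Here $\sum_j\lambda_j=1$ and $\sum_j\lambda_j^2=1-2c_2=\eta$. By \eqref{eq:beta}, the quantity to be estimated equals $\sum_j\lambda_j^n$. It is at most $\eta^{n/2}$ by the monotonicity of $\ell^n$-norms, and at least $\eta^{n-1}$ by Jensen's inequality with weights $\lambda_j$.
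\end{proof}

\begin{remark}\label{rmk:DR}
We do not rely on \cite{DR} for the following reason. In the version we consulted, the chain in the proof of Theorem 4.3 there is supported on the subgroups of just two groups $D_F$ and $D_{F'}$, because permutation matrices normalize $D_F$. For $n\geq 3$ these two groups meet non-trivially, so their subgroups form a contractible complex of dimension $n-2$. Such a complex carries no non-zero $(n-2)$-cycle. The statement of that theorem is nevertheless true, by Lemma \ref{lem:rank}, \eqref{eq:toral} and the equality $g_n=\beta_n(q)>0$.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

\subsection{An estimate for quadratic spaces.}
A bound of the following kind, with a better exponential rate, is in \cite{OAI}. We include a proof of the form we need. It follows the strategy described there, which combines the Poincar\'e--Birkhoff--Witt (PBW) theorem with a refinement of the Golod--Shafarevich method \cite{GS}.

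\begin{prop}\label{prop:quad}
Let $V_0$ be a quadratic space of dimension $n\geq 1$ over $\FF_q$, with $q\geq 5$, and let $\omega(V_0)$ be its number of ordered frames. Then $n\,g(V_0)\geq 2^{1-n}\omega(V_0)$.
\end{prop}

\begin{proof}
For real functions $a,b$ on the subspaces of $V_0$, put
\[
(a*b)(W)=\sum_{W=W_1\perp W_2}a(W_1)b(W_2),\qquad a'(W)=(\dim W)\,a(W).
\]
This product is commutative and associative, and $a\mapsto a'$ is a derivation. Let $\delta_i$ be the indicator function of the subspaces of dimension $i$. Then $\delta_0$ is the unit and $\delta_1^n(V_0)=\omega(V_0)$. Equation \eqref{eq:exp} gives $u'=g'*u$. We claim that there is a function $k\geq 0$ with
\begin{equation}\label{eq:k}
u*(\delta_0-\delta_1+\delta_2)=\delta_0+k\qquad\text{and}\qquad k'\geq g'*k .
\end{equation}

Grant this for the moment. Differentiating the identity and using the inequality, we get $g'\geq u*(\delta_1-2\delta_2)$. Every plane has at least $4$ ordered frames, so $\delta_2\leq\delta_1^2/4$. With $h=\delta_0-\delta_1/2$, it follows that $g'\geq u*\delta_1*h$ and $u*h^2\geq\delta_0$. Since $h^{-1}=\sum_j2^{-j}\delta_1^j$ is non-negative,
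\[
g'\geq\delta_1*h^{-1}*(u*h^2)\geq\delta_1*h^{-1}=\sum_{j\geq 1}2^{1-j}\delta_1^j .
\]
Evaluating at $V_0$ proves the proposition.

To prove \eqref{eq:k}, let $\lie$ be the Lie superalgebra over $\QQ$ with an odd generator $e_\ell$ for each line $\ell$ of $V_0$, and with one relation for each plane $P$,
\[
r_P=\sum_{\{\ell,\ell'\}\text{ frame of }P}[e_\ell,e_{\ell'}]=0 .
\]
Let $U$ be its enveloping algebra. The subspaces of $V_0$ and an absorbing symbol $\infty$ form a commutative monoid, in which the product of $W$ and $W'$ is $W+W'$ if $W\perp W'$ and is $\infty$ otherwise. Both $\lie$ and $U$ are graded by this monoid. The component $U(W)$ is the span of the ordered frames of $W$ modulo the sums over panels. This is the top cohomology of $\SB(W)$, so $\dim U(W)=u(W)$.

Fix an ordered homogeneous basis of $\lie$. By the PBW theorem, $U(W)$ has a basis indexed by the sets $S$ of basis elements whose degrees form an orthogonal decomposition of $W$. Comparing with \eqref{eq:exp}, we get $\dim\lie(W)=g(W)$ by induction.

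For $W\neq 0$, the presentation of $U$ gives an exact sequence
\[
0\to K(W)\to\bigoplus_{P\leq W}r_P\otimes U(W\cap P^\perp)\to\bigoplus_{\ell\leq W}e_\ell\otimes U(W\cap\ell^\perp)\to U(W)\to 0,
\]
which defines $K(W)$. With $k(W)=\dim K(W)$ and $k(0)=0$, we obtain the identity in \eqref{eq:k}. Moreover $K(W)\,\lie(W')\subseteq K(W+W')$ whenever $W\perp W'$.

The second term of the sequence has a basis of pairs $(P,S)$. Order these first by $|S|$, then by a fixed order on the planes, and then according to which set contains the largest element of the symmetric difference. Let $\Lambda(W)$ be the set of leading pairs of the non-zero elements of $K(W)$, so that $|\Lambda(W)|=k(W)$. Let $b$ be a basis element of degree $W'\perp W$. Right multiplication by $b$ sends $(P,S)$ to $\pm(P,S\cup\{b\})$ plus pairs with smaller sets, and adjoining $b$ preserves the order. So $(P,S)\in\Lambda(W)$ implies $(P,S\cup\{b\})\in\Lambda(W+W')$.

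Thus $(g'*k)(W)$ is at most the number of ways to choose $(P,S)\in\Lambda(W)$ and $b\in S$, each choice weighted by the dimension of the degree of $b$. For fixed $(P,S)$ these weights add up to $\dim W-2$. Hence $g'*k\leq k'$.
\end{proof}

\subsection{Non-vanishing.}
We keep the notation $G$, $N$, $\Delta$ of Section \ref{sec:groups}. In this subsection neither (i) nor (ii) of Theorem \ref{thm:B} holds, so $q\geq 3$. If $G\setminus N$ has no element of order $p$, then $\A_p(G)=\A_p(N)$.

\textbf{The case $\mu_p\leq\Delta$.} Here we also allow $n=4$ if $p$ is odd. By \eqref{eq:rank} and Lemma \ref{lem:rank}, $m_p(N)=n-1$, and $\A_p(N)$ has the same top-dimensional simplices as $\T(V)$. Hence $\dim\rH_{n-2}(\A_p(N))=\beta_n(q)>0$, and $N$ has $\QD_p$.

Suppose that $t\in G\setminus N$ has order $p$. Since $m_p(G)\leq n$, by Lemma \ref{lem:normal}(b) it is enough to show that
\begin{equation}\label{eq:count}
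\Sigma:=\sum_B\dim\rH_{n-2}(\A_p(C_N(B)))>\beta_n(q).
\end{equation}

Let $p$ be odd. After conjugating $G$, we may take $t=\Phi$. We have $q_0\geq 3$, as $(p,q)\neq(3,8)$. The group $C_N(\Phi)$ contains all toral subgroups of $\PGU_n(q_0)$. So by \eqref{eq:toral} each $N$-conjugate of $\langle\Phi\rangle$ contributes at least $\beta_n(q_0)$ to $\Sigma$. Since $|\PGU_n(q):N|\leq n$, there are at least $|\PGU_n(q)|/(n|\PGU_n(q_0)|)$ such conjugates. Theorem \ref{thm:A}(c), for $q_0$ and for $q$, now gives
\[
\frac{\Sigma}{\beta_n(q)}\geq\frac1n\Big(\frac23\cdot\frac{q+1}{q_0+1}\Big)^{n-1}\geq\frac1n\Big(\frac{14}{3}\Big)^{n-1}>1 .
\]

Let $p=2$, so that $q\geq 5$. Let $t'$ run over the elements of $Nt$ that fix every line of some frame. Each $\langle t'\rangle$ contributes at least $g(V_{t'})$ to $\Sigma$, by \eqref{eq:toral}. Let $\omega(V)$ be the number of ordered frames of $V$; then $\omega(V)\geq n\beta_n(q)$ by Theorem \ref{thm:A}(c). By Proposition \ref{prop:quad} and Lemma \ref{lem:aut}(b),
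\[
\Sigma\geq\frac{2^{1-n}}{n}\sum_{t'}\omega(V_{t'})=\frac{2^{1-n}}{n}(q+1)^{n-2}|\Delta|\,\omega(V)\geq 3^{n-2}\beta_n(q).
\]
This proves \eqref{eq:count} in both cases.

\textbf{The case $\mu_p\not\leq\Delta$.} Now $p\mid n$ and $m_p(N)=n-2$. Take a frame $F$ and, if $G\setminus N$ has elements of order $p$, one such element $t$ fixing every line of $F$ (Lemma \ref{lem:aut}). Let $W=\ell^\perp$ for some $\ell\in F$. Then $\SU(W)$ embeds in $N$. Put $H=\SU(W)\langle t\rangle$, or $H=\SU(W)$ if there is no $t$.

As $p\nmid n-1$, the centre of $\SU(W)$ is a $p'$-group, and the quotient of $H$ by it falls under the previous case in dimension $n-1$. By Lemma \ref{lem:normal}(a), $H$ has $\QD_p$, and its $p$-rank is $n-1$ or $n-2$ respectively. So $m_p(H)=m_p(G)$, and $G$ has $\QD_p$.

\subsection{Vanishing.}
Assume now (i) or (ii), and let $r=m_p(N)$. In case (i) we have $\A_3(G)=\A_3(N)$, and we put $C=N$. In case (ii) we have $m_p(G)=r+1$ by Lemma \ref{lem:aut}, and we put $C=C_N(t)$ for an arbitrary $t\in G\setminus N$ of order $p$. By Lemma \ref{lem:normal}(b), it suffices to show that $\A_p(C)$ has no non-zero $(r-1)$-cycle.

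Suppose that $z$ is such a cycle. Call a flag $A_1<\dots<A_r$ \emph{supported} if its coefficient in $z$ is non-zero. We use three facts.
\begin{enumerate}
\item[(1)] Any one member of a supported flag can be replaced by a different subgroup so as to give another supported flag.
\item[(2)] The supported flags with given $A_1,\dots,A_{r-2}$, if there are any, define a non-zero $1$-cycle in $\A_p(C)_{>A_{r-2}}$.
\item[(3)] If a supported flag ends in $H<E$ and $1\neq b\in H$, then some supported flag ends in $A<H<E$ with $b\notin A$.
\end{enumerate}
The first two are immediate from $\partial z=0$. For the third, the flags ending in $H<E$ define a non-zero top cycle in the poset of proper non-trivial subgroups of $H$. This cycle cannot lie in the contractible subposet $\{A\mid A\langle b\rangle\neq H\}$.

By Lemma \ref{lem:rank}, the elementary abelian subgroups of rank $r$ of $N$ are the groups $E_F$, with one exception. When $(p,q,n)=(2,3,8)$ and $r=6$, there may also be subgroups with non-degenerate commutator form. (For $(p,q,n)=(2,3,6)$ we have $\mu_2\leq\Delta$, so $r=5$.) The exceptional subgroups contain no toral subgroup of rank greater than $3$.

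If $t$ centralizes $E_F$, then it fixes every line of $F$. Indeed, for $i\neq j$ and $1\neq\mu\in\mu_p$, the group $E_F$ contains the element with eigenvalues $\mu,\mu^{-1}$ on $\ell_i,\ell_j$ and $1$ elsewhere. So $t$ preserves its unique $(n-2)$-dimensional eigenspace, and hence the plane $\ell_i+\ell_j$. Consequently, all frames $F$ with $E_F\leq C$ are defined over one space $V_0$. This is a unitary space over $\FF_4$ if $p=3$, and a quadratic space over $\FF_3$ if $p=2$.

\textbf{Toral flags.} Suppose that a supported flag ends in $H<E_F$. By (1), $H$ lies in a second group $E_{F'}\leq C$, and both $F$ and $F'$ refine $\pi(H)$. Thus $H=H_{ij}$ for some $i\neq j$, and $F$ and $F'$ differ only inside the plane $\ell_i+\ell_j$. For $p=3$ this is impossible, since a unitary plane over $\FF_4$ has just one frame.

For $p=2$, let $b\in H$ act as $-1$ on $\ell_i+\ell_j$ and as $1$ on its complement, and take $A$ as in (3). By (1), a second hyperplane of $E_F$ containing $A$ occurs in a supported flag, so it is some $H_{kl}$. Then $A=H_{ij}\cap H_{kl}$, and $b\notin A$ forces $\{i,j\}$ and $\{k,l\}$ to share exactly one index. Hence $\pi(A)$ consists of a $3$-dimensional space $W$ and $n-3$ lines. Here we use the description of the characters in Section \ref{sub:elem}, and that $n\geq 8$ if $\mu_2\not\leq\Delta$.

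The cycle in (2) then alternates between groups $E_{F'}$, given by frames of $W\cap V_0$, and hyperplanes shared by two of them, given by lines of $W\cap V_0$. So the incidence graph of the lines and frames of a quadratic $3$-space over $\FF_3$ contains a cycle. But this graph is $\A_2(\SO_3(3))=\A_2(S_4)$, which is contractible of dimension $1$, and hence a tree.

\textbf{Non-toral flags.} Suppose finally that $(p,q,n)=(2,3,8)$ and that a supported flag ends in $H<E$, with $E$ non-degenerate of rank $6$. Let $b$ generate the radical of $H$, and take $A$ as in (3). Then $A$ is non-degenerate of rank $4$. Its lifts span an algebra $M_4(\FF_9)$, whose centralizer in $M_8(\FF_9)$ is an algebra $M_2(\FF_9)$ closed under adjoints. By non-degeneracy, every element centralizing $A$ can be multiplied by an element of $A$ so as to centralize the lifts. Therefore
\[
C_{\PGU_8(3)}(A)\cong A\times\PGU_2(3)\cong A\times S_4 .
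\]
So $\A_2(C)_{>A}$ embeds in the tree $\A_2(S_4)$, contrary to (2). This completes the proof of Theorem \ref{thm:B}.\qed

\section{Proof of Theorem C}\label{sec:C}

Now $p$ is any prime. For an elementary abelian $p$-group $E$ of rank $r$, put $\mu(E)=(-1)^rp^{r(r-1)/2}$. This is the M\"obius function of its subgroup lattice, so $\sum_{F\leq E}\mu(F)=0$ unless $E=1$. By Hall's formula,
\[
f(G):=-\widetilde\chi(\A_p(G))=\sum_{E\in\A_p(G)\cup\{1\}}\mu(E).
\]
The function $f$ is multiplicative on direct products \cite[Proposition 2.6]{Quillen}.

Suppose that $G$ is given with a surjection onto $C_p=\langle c\rangle$, with kernel $H$. Put
\[
a(G)=f(H),\qquad b(G)=\sum_tf(C_H(t)),
\]
where $t$ runs over the elements of order $p$ that map to $c$.

\begin{lem}\label{lem:fibre}
If $G$ is the fibre product over $C_p$ of such groups $G_1,\dots,G_k$, then $f(G)=\prod_ia(G_i)-\prod_ib(G_i)$.
\end{lem}

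\begin{proof}
An elementary abelian $E\not\leq H$ has $|E\cap H|$ elements that map to $c$, and $\mu(E)=-|E\cap H|\,\mu(E\cap H)$. Hence $f(G)=a(G)-b(G)$. In a fibre product, the kernel is the direct product of the kernels $H_i$, the elements $t$ are the tuples $(t_i)$, and $C_H(t)=\prod_iC_{H_i}(t_i)$. So $a$ and $b$ are multiplicative.
\end{proof}

Let $s=1+p\nu$ be a prime, and let $x$ be $1$ or a prime congruent to $1$ modulo $p$. Write $C_p\wr C_p=E\rtimes\langle c\rangle$ with $E=\FF_p^{\,p}$. Let $\sigma\colon C_p\wr C_p\to\FF_p$ be the homomorphism that adds the coordinates on $E$ and kills $c$. The wreath product acts faithfully on $\FF_s^{\,p}$ by monomial matrices. Let it act on $\ZZ/x$ through $\sigma$, non-trivially if $x>1$. Put
\[
K=\FF_s^{\,p}\oplus\ZZ/x,\qquad G(s,x)=K\rtimes(C_p\wr C_p),
\]
with the surjection onto $\langle c\rangle$ whose kernel is $KE$.

\begin{lem}\label{lem:ratio}
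For $G=G(s,x)$ we have $b(G)\neq 0$ and
\[
\frac{a(G)}{b(G)}=(-1)^{p-1}\,\frac{\nu^{p-2}\big(\nu+s(x-1)\big)}{s^{p-1}} .
\]
\end{lem}

\begin{proof}
By Sylow's theorem, $a(G)=\sum_{F\leq E}\mu(F)\,|K:C_K(F)|$. The group $K$ is a sum of $p+1$ cyclic groups. On these $E$ acts through the $p$ coordinate characters and $\sigma$, and any $p$ of these characters are independent. If $x_\psi$ is the order of the summand belonging to $\psi$, then
\[
|K:C_K(F)|=\prod_\psi\big(x_\psi+(1-x_\psi)[F\leq\ker\psi]\big),
\]
where the bracket is $1$ or $0$ according as its condition holds or not. Expand the product and sum over $F$. Only the sets of characters with trivial common kernel survive, namely those of size $p$ or $p+1$. Thus
\begin{align*}
a(G)&=(1-s)^p(1-x)+(1-s)^px+ps(1-s)^{p-1}(1-x)\\
&=-p(1-s)^{p-1}\big(\nu+s(x-1)\big).
\end{align*}

The elements of order $p$ in $Ec$ are the $p^{p-1}$ elements of $Ec\cap\ker\sigma$. For each such $t$ we have $C_K(t)\cong\FF_s\oplus\ZZ/x$, so $Kt$ contains $s^{p-1}$ elements of order $p$, all conjugate to $t$. The group $C_E(t)$ is generated by $(1,\dots,1)$, which acts non-trivially on $\FF_s$ and trivially on $\ZZ/x$. So $f(C_{KE}(t))=1-s$ and $b(G)=(ps)^{p-1}(1-s)$. Substituting $1-s=-p\nu$ gives the formula.
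\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Dirichlet's theorem, choose primes $s_1$ and $s_2$, both congruent to $1+p$ modulo $p^2$, with $s_2\equiv 1\pmod{s_1}$. Write $s_i=1+p\nu_i$, so that $p\nmid\nu_i$ and $s_1\mid\nu_2$. Since $0<s_1-\nu_1<s_2$, we may also choose a prime $x$ with
\[
x\equiv 1\pmod p,\qquad s_1x\equiv s_1-\nu_1\pmod{s_2^{p-1}} .
\]
Put $G_1=G(s_1,x)$ and $G_2=G(s_2,1)$. By Lemma \ref{lem:ratio},
\[
m:=\frac{a(G_1)a(G_2)}{b(G_1)b(G_2)}=\nu_1^{p-2}\cdot\frac{\nu_1+s_1(x-1)}{s_2^{p-1}}\cdot\Big(\frac{\nu_2}{s_1}\Big)^{p-1}
\]
is a positive integer prime to $p$.

Let $G_3=(\ZZ[\zeta]/m)\rtimes\langle c\rangle$, where $c$ acts as a primitive $p$-th root of unity $\zeta$. All $m^{p-1}$ elements that map to $c$ have order $p$, so $a(G_3)=1$ and $b(G_3)=m^{p-1}$. Let $G$ be the fibre product over $C_p$ of $p-1$ copies of $G_1$, $p-1$ copies of $G_2$, and $G_3$. By Lemma \ref{lem:fibre},
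\[
f(G)=\big(a(G_1)a(G_2)\big)^{p-1}-\big(b(G_1)b(G_2)\big)^{p-1}m^{p-1}=0 .
\]
By construction, $G$ is a semidirect product of an abelian $p'$-group and a $p$-group acting faithfully on it. Hence $O_p(G)=1$. The order for $p=2$ is computed in the following example.
\end{proof}

\begin{exa}
For $p=2$, take $s_1=3$, $s_2=7$ and $x=3$, so that $m=1$. Then $G$ has index $2$ in $(C_3^3\rtimes D_8)\times(C_7^2\rtimes D_8)$, and $|G|=2^5\cdot 3^3\cdot 7^2$. The kernel is
\[
H=(C_3^3\rtimes C_2^2)\times(D_{14}\times D_{14}),\qquad f(H)=28\cdot 36=1008 .
\]
There are $6\cdot 14=84$ involutions outside $H$. Each has centralizer $C_3\times S_3\times D_{14}$ in $H$, for which $f=12$. So $f(G)=1008-84\cdot 12=0$.
\end{exa}

\end{document}
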